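\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=2cm, bottom=2cm, left=2cm, right=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}
\begin{document}

\title{A Short Proof of the Bianchi-Egnell Stability Estimate\\ in Continuous Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seuffert extended the stability estimate of Bianchi and Egnell to the sharp Sobolev Inequality of Bakry, Gentil, and Ledoux on the half-space $\R_+\times\R^n$ with weight $\rho^{m-1}$. This paper gives a short proof of that theorem, for the full range of parameters and for complex-valued functions. The proof uses no compactness, no spectral analysis, no rearrangement, and no classification of extremals, and it does not separate functions near the extremals from the others. We apply the sharp inequality to four copies of a function, obtained by rescaling one angle. This reduces the estimate with parameters $(m,n)$ to the estimate with parameters $(m+1,n-1)$. After $n$ steps the function is radial, and the same device finishes the proof. The resulting constant is explicit.
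\end{abstract}

\section{Introduction}

\subsection{The Sharp Sobolev Inequality in Continuous Dimensions}

Let $m\geq1$ be a real number and $n\geq0$ an integer with $m+n>2$, and put
\[
N:=m+n\,,\qquad q:=2^*=\frac{2N}{N-2}\,,\qquad \gamma:=\frac{N-2}{2}\,.
\]
With $\R_+=(0,\infty)$, we equip $\R_+\times\R^n$ with the measure
\[
\mathrm{d}\Lambda_{m,n}:=\omega_m\rho^{m-1}\dd\rho\dd x\,,\qquad \omega_m:=\frac{2\pi^{m/2}}{\Gamma(m/2)}\,,
\]
and write $\|\cdot\|_p$ for the corresponding $L^p$ norms. The space $\dot H^1_{m,n}$ consists of the complex-valued functions $\varphi$ whose distributional gradient satisfies $\|\nabla\varphi\|_2<\infty$ and for which $\Lambda_{m,n}(\{|\varphi|>\varepsilon\})<\infty$ for every $\varepsilon>0$. No boundary condition is imposed at $\rho=0$. Let
\[
F_{t,x_0}(\rho,x):=t^\gamma\left(1+t^2\rho^2+t^2|x-x_0|^2\right)^{-\gamma},\qquad
M_{m,n}:=\{zF_{t,x_0} : z\in\C,\ t>0,\ x_0\in\R^n\}\,,
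\]
and $F:=F_{1,0}$. The only result we quote without proof is the following.

\begin{thm}[Sharp Sobolev Inequality]\label{Sob}
Every $\varphi\in\dot H^1_{m,n}$ satisfies
\begin{equation}\label{SobIneq}
\|\varphi\|_q\leq C_{m,n}\|\nabla\varphi\|_2\,,\qquad\text{where } C_{m,n}:=\frac{\|F\|_q}{\|\nabla F\|_2}\,.
\end{equation}
\end{thm}

\noindent This inequality is due to Bakry, Gentil, and Ledoux \cite{BGL}. Nguyen states it on the present space, for real-valued functions, in Proposition 1.1 of \cite{Ng}. The complex case follows from $|\nabla|\varphi||\leq|\nabla\varphi|$. Translations in $x$ and the dilations $\varphi\mapsto\sigma^\gamma\varphi(\sigma\,\cdot)$ preserve both sides of (\ref{SobIneq}), so equality holds on $M_{m,n}$. Nguyen also proved that there are no other extremals, but we will not need this.

\subsection{Bianchi and Egnell's Stability Estimate and Its Extensions}

Answering a question of Brezis and Lieb \cite{BL}, Bianchi and Egnell \cite{BE} showed that the deficit in the Sobolev Inequality on $\R^N$ controls the squared distance to the extremals. They treat functions near the extremals through the spectrum of the second variation, and all other functions by Concentration Compactness. Seuffert \cite{Se} carried out both steps for (\ref{SobIneq}). His theorem is an input to the stability results for Gagliardo-Nirenberg inequalities in \cite{Se2} and \cite{Ng2}. Recently, do \'O and Silva \cite{dOS} extended it to monomial weights, again by spectral analysis and Concentration Compactness. Neither of these two proofs produces a value for the constant.

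On $\R^N$, Dolbeault, Esteban, Figalli, Frank, and Loss \cite{DEFFL} found an explicit constant of the optimal order in $N$, and Zhou and Zou \cite{ZZ} did the same for $L^p$ norms of the gradient. These proofs keep the local spectral analysis and replace compactness by symmetrization.

\subsection{The Main Theorem}

Define
\[
\delta(\varphi,M_{m,n}):=\inf_{G\in M_{m,n}}\|\nabla(\varphi-G)\|_2\,,\qquad K:=11N\,\bigl(8(q-1)\bigr)^N\,.
\]
We prove Seuffert's theorem in the following form.

\begin{thm}[Bianchi-Egnell Extension]\label{Main}
Let $m\geq1$, let $n\geq1$ be an integer, and let $N=m+n>2$. Then every $\varphi\in\dot H^1_{m,n}$ satisfies
\begin{equation}\label{BE}
C_{m,n}^2\|\nabla\varphi\|_2^2-\|\varphi\|_q^2\geq\alpha\,\delta(\varphi,M_{m,n})^2\,,\qquad\text{with }\alpha=\frac{C_{m,n}^2}{2N^3K^n}\,.
\end{equation}
If $\beta<2$ and $\delta(\varphi,M_{m,n})^2$ is replaced by $\delta(\varphi,M_{m,n})^\beta\|\nabla\varphi\|_2^{2-\beta}$, then there is no $\alpha>0$ for which the inequality holds for all $\varphi$.
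\end{thm}

\noindent We make no attempt to optimize $\alpha$, and its dependence on $N$ is much worse than that of the constant in \cite{DEFFL}. Throughout the paper we abbreviate
\[
\E(\varphi):=C_{m,n}^2\|\nabla\varphi\|_2^2\,,\qquad
\D(\varphi):=\E(\varphi)-\|\varphi\|_q^2\,,\qquad
d_{m,n}(\varphi)^2:=\inf_{G\in M_{m,n}}\E(\varphi-G)\,.
\]
Thus (\ref{SobIneq}) says that $\D\geq0$, and (\ref{BE}) says that $d_{m,n}^2\leq2N^3K^n\D$. Both $\D$ and $d_{m,n}$ are invariant under translations in $x$ and under dilations.

\subsection{Outline of Proof of Theorem \ref{Main}}

\textit{Three Estimates in an Angular Variable:} Section 2 records how a one-dimensional weighted Dirichlet integral changes when an interval of angles is stretched or compressed.

\textit{Descent from $(m,n)$ to $(m+1,n-1)$:} Section 3 contains the main idea. Translate $\varphi$ so that the hyperplane $x_n=0$ bisects the integral of $|\varphi|^q$, and open each of the two resulting wedges to the whole half-space. On average, this preserves the $L^q$ norm and the non-angular part of the energy, and it multiplies the angular part by a factor less than one. Hence $\D(\varphi)$ controls the angular energy. Compressing into a thin wedge then shows that $\D(\varphi)$ controls the whole energy of $\varphi$ minus its angular average. That average belongs to $\dot H^1_{m+1,n-1}$.

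\textit{The Radial Case:} Section 4 treats $n=0$, where the opening argument already gives the stability estimate.

\textit{Proof of Theorem \ref{Main}:} Section 5 proves sharpness and carries out the induction on $n$.

\subsection{Sources of the Ideas}

Bisecting a constraint by a hyperplane and reflecting the two halves is the method of Lopes \cite{Lo} and Mari\c{s} \cite{Ma} for proving symmetry of minimizers. Cianchi, Fusco, Maggi, and Pratelli \cite{CFMP} use it to reduce a quantitative Sobolev Inequality to symmetric functions. Here we stretch the halves instead of reflecting them, and this produces the remainder term. The principle that spreading out the mass improves a Sobolev constant goes back to Aubin \cite{Au}. Rescaling an angle to compare different sectors is classical, as are Hardy's inequality in section 2 and the change of variables in section 4. Lemma \ref{Cvx} is a commutative case of the martingale convexity inequality of Ricard and Xu \cite{RX}, which extends an inequality of Ball, Carlen, and Lieb \cite{BCL}. We include its proof. To our knowledge, the use of these tools to descend in $n$ is new.

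\section{Three Estimates in an Angular Variable}

In this section, we fix $m\geq1$ and parametrize the angles $\theta\in(0,\pi)$ by the normalized measure $s\in(0,1)$:
\begin{equation}\label{sDef}
Z:=\int_0^\pi\sin^{m-1}\tau\dd\tau\,,\qquad
s:=\frac1Z\int_0^\theta\sin^{m-1}\tau\dd\tau\,,\qquad
h(s):=\frac{\mathrm{d}s}{\mathrm{d}\theta}=\frac{\sin^{m-1}\theta}{Z}\,.
\end{equation}
Then $\partial_\theta=h\,\partial_s$. The function $h$ satisfies $h(1-s)=h(s)$, is nondecreasing on $(0,\frac12]$, and has maximum $h(\frac12)=1/Z$. For an integrable $f\in H^1_{\mathrm{loc}}((0,1);\C)$, let
\[
J(f):=\int_0^1h^2|f'|^2\dd s\,,\qquad Pf:=\int_0^1f\dd s\,.
\]
We use the cutoff $\eta(s):=\min\{1,(2-3s)_+\}$. It vanishes for $s\geq\frac23$ and satisfies $|\eta'|\leq3$ and $\eta(s)+\eta(1-s)=1$. For a real number $k\geq2$, define
\begin{equation}\label{Ops}
f_-(s):=f(s/2)\,,\qquad f_+(s):=f(1-s/2)\,,\qquad
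f_k(s):=\begin{cases}(\eta f)(ks)&\text{if }s<1/k\\ 0&\text{if }s\geq1/k\,.\end{cases}
\end{equation}

\begin{lm}\label{OneD}
With this notation,
\begin{align}
\tfrac12\bigl(J(f_-)+J(f_+)\bigr)&\leq\Bigl(1-\frac{3}{4m}\Bigr)J(f)\,,\label{Open}\\
\int_0^1|f-Pf|^2\dd s&\leq Z^2J(f)\,,\label{Poin}\\
J(f_k)&\leq16k\,J(f)\quad\text{if }Pf=0\,.\label{Close}
\end{align}
\end{lm}

\begin{proof}
As a function of $s$, $g:=\sin^m\theta$ has the decreasing derivative $mZ\cos\theta$. So $g$ is concave with $g(0)=0$, and therefore $g(\lambda s)\geq\lambda g(s)$ for $0<\lambda\leq1$. Since $h=g^{1-1/m}/Z$, we get
\begin{equation}\label{hIneq}
h(\lambda s)\geq\lambda^{1-1/m}h(s)\,,\qquad 0<\lambda\leq1\,.
\end{equation}

\textit{\underline{Proof of (\ref{Open}).}} By (\ref{hIneq}) with $\lambda=\frac12$,
\[
J(f_-)=\frac12\int_0^{1/2}h(2t)^2|f'(t)|^2\dd t\leq2\cdot4^{-1/m}\int_0^{1/2}h^2|f'|^2\dd t\,.
\]
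By symmetry, $J(f_+)$ obeys the same bound with the integral over $(\frac12,1)$. Add the two bounds and note that $4^{-1/m}\leq1-\frac3{4m}$, by convexity of $\tau\mapsto4^{-\tau}$ on $[0,1]$.

\textit{\underline{Proof of (\ref{Poin}).}} Taking $s=\frac12$ and $\lambda=2t$ in (\ref{hIneq}) gives $Zh(t)\geq2t$ for $t\leq\frac12$. Let $u=f-f(\frac12)$ and $0<\varepsilon<\frac12$. Integration by parts gives
\[
\int_\varepsilon^{1/2}|u|^2\dd t=-\varepsilon|u(\varepsilon)|^2-\int_\varepsilon^{1/2}t\,(|u|^2)'\dd t\leq Z\int_\varepsilon^{1/2}|u|\,h|f'|\dd t\,.
\]
Applying Cauchy-Schwarz and letting $\varepsilon\to0$, we find $\int_0^{1/2}|u|^2\leq Z^2\int_0^{1/2}h^2|f'|^2$. The same holds on $(\frac12,1)$. This proves (\ref{Poin}), because $c=Pf$ minimizes $\int_0^1|f-c|^2$.

\textit{\underline{Proof of (\ref{Close}).}} For $t\leq\frac23$ we have $t/k\leq\min\{t,1-t\}$, and so $h(t/k)\leq h(t)$. Hence
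\[
J(f_k)=k\int_0^{2/3}h(t/k)^2|(\eta f)'(t)|^2\dd t\leq k\,J(\eta f)\,.
\]
By the triangle inequality, the bound $h\leq1/Z$, and (\ref{Poin}),
\[
J(\eta f)^{1/2}\leq J(f)^{1/2}+\frac3Z\Bigl(\int_0^1|f|^2\dd s\Bigr)^{1/2}\leq4J(f)^{1/2}\,.\qedhere
\]
\end{proof}

\section{Descent from $(m,n)$ to $(m+1,n-1)$}

In this section, $n\geq1$. Write $x=(x',x_n)$ and
\[
\rho=R\sin\theta\,,\qquad x_n=R\cos\theta\,,\qquad y=(R,x')\in Y:=\R_+\times\R^{n-1}\,.
\]
With $s$ as in (\ref{sDef}), the map $(\rho,x)\mapsto(y,s)$ is a smooth diffeomorphism of the open half-space onto $Y\times(0,1)$. It sends $\{x_n>0\}$ to $\{s<\frac12\}$. Since $Z\omega_m=\omega_{m+1}$, we have
\[
\mathrm{d}\Lambda_{m,n}=\mathrm{d}\Lambda_{m+1,n-1}(y)\dd s\,.
\]
The energy splits as $\E=\E_0+\E_1$, where
\[
\E_0(\varphi):=C_{m,n}^2\int|\nabla_y\varphi|^2\dd\Lambda_{m,n}\,,\qquad
\E_1(\varphi):=C_{m,n}^2\int_Y\frac{J(\varphi(y,\cdot))}{R^2}\dd\Lambda_{m+1,n-1}(y)\,.
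\]
By Theorem \ref{Sob} and Chebyshev's inequality, $\dot H^1_{m,n}$ consists exactly of the functions in $L^q\cap H^1_{\mathrm{loc}}(Y\times(0,1))$ for which $\E_0$ and $\E_1$ are finite. We apply $P$ and the operations (\ref{Ops}) in the variable $s$, for each fixed $y$. The operations (\ref{Ops}) preserve $H^1_{\mathrm{loc}}$ and commute with $\nabla_y$. So the norm computations below also show that the functions they produce lie in $\dot H^1_{m,n}$.

The elements of $\dot H^1_{m,n}$ that do not depend on $s$ form a copy of $\dot H^1_{m+1,n-1}$, with the same norms. Because $R^2=\rho^2+x_n^2$, this identification sends $F$ to $F$, and
\begin{equation}\label{Nest}
C_{m+1,n-1}=C_{m,n}\,,\qquad M_{m+1,n-1}\subseteq M_{m,n}\,.
\end{equation}
In particular, $\E$ and $\D$ have the same meaning in both spaces. If $\varphi\in\dot H^1_{m,n}$, then $\nabla_yP\varphi=P\nabla_y\varphi$ by Fubini's theorem, and $P\varphi\in\dot H^1_{m+1,n-1}$ by Jensen's inequality. The gradient $\nabla_y(\varphi-P\varphi)$ has mean zero in $s$, so
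\begin{equation}\label{Pyth}
\E(\varphi-G)=\E(P\varphi-G)+\E(\varphi-P\varphi)\qquad\text{for all }G\in\dot H^1_{m+1,n-1}\,.
\end{equation}

We call $\varphi$ \textit{balanced} if $|\varphi|^q$ has the same integral over $\{x_n>0\}$ as over $\{x_n<0\}$. Our goal in this section is the following theorem.

\begin{thm}[Descent]\label{Desc}
If $\varphi\in\dot H^1_{m,n}$ is balanced, then
\[
\D(P\varphi)+\tfrac12\,\E(\varphi-P\varphi)\leq K\,\D(\varphi)\,.
\]
\end{thm}

\noindent We deduce it from three lemmas.

\begin{lm}[Opening the Wedges]\label{OpenLm}
If $\varphi\in\dot H^1_{m,n}$ is balanced, then $\D(\varphi)\geq\frac3{4m}\E_1(\varphi)$.
\end{lm}

\begin{proof}
Since $\varphi$ is balanced, $\|\varphi_-\|_q=\|\varphi_+\|_q=\|\varphi\|_q$. Also, $\E_0(\varphi_-)+\E_0(\varphi_+)=2\E_0(\varphi)$. Applying (\ref{SobIneq}) to $\varphi_-$ and $\varphi_+$, and then (\ref{Open}), we get
\[
\|\varphi\|_q^2\leq\tfrac12\bigl(\E(\varphi_-)+\E(\varphi_+)\bigr)\leq\E_0(\varphi)+\Bigl(1-\frac3{4m}\Bigr)\E_1(\varphi)\,.\qedhere
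\]
\end{proof}

\begin{lm}[Compressing into a Thin Wedge]\label{CloseLm}
If $\psi\in\dot H^1_{m,n}$, $P\psi=0$, and $k\geq2$, then
\[
\|\psi\|_q^2\leq4k^{-2/N}\bigl(\E_0(\psi)+16k^2\E_1(\psi)\bigr)\,.
\]
\end{lm}

\begin{proof}
A change of variables and (\ref{Close}) give
\[
\|\psi_k\|_q^q=k^{-1}\|\eta\psi\|_q^q\,,\qquad
\E_0(\psi_k)\leq k^{-1}\E_0(\psi)\,,\qquad
\E_1(\psi_k)\leq16k\,\E_1(\psi)\,.
\]
Since $\frac2q-1=-\frac2N$, applying (\ref{SobIneq}) to $\psi_k$ yields
\[
\|\eta\psi\|_q^2\leq k^{-2/N}\bigl(\E_0(\psi)+16k^2\E_1(\psi)\bigr)\,.
\]
The same argument for $\psi(y,1-s)$ gives this bound for $\|(1-\eta)\psi\|_q^2$. The triangle inequality completes the proof.
\end{proof}

\begin{lm}\label{Cvx}
If $\varphi\in L^q$ and $\psi=\varphi-P\varphi$, then $\|\varphi\|_q^2\leq\|P\varphi\|_q^2+(q-1)\|\psi\|_q^2$.
\end{lm}

\begin{proof}
We may assume that $P\varphi\neq0$. Since $q>2$, the function $\Phi(t):=\|P\varphi+t\psi\|_q^q$ is of class $C^2$ on $\R$. Jensen's inequality in $s$ gives $\Phi(t)\geq\Phi(0)>0$, and so $\Phi'(0)=0$. The Hessian of $|z|^q$ on $\C=\R^2$ is at most $q(q-1)|z|^{q-2}$ times the identity. Hence, by H\"older's inequality, $\Phi''\leq q(q-1)\Phi^{1-2/q}\|\psi\|_q^2$. As $2/q<1$, it follows that
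\[
(\Phi^{2/q})''\leq\tfrac2q\,\Phi^{2/q-1}\Phi''\leq2(q-1)\|\psi\|_q^2\,.
\]
Integrate twice, from $t=0$ to $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Desc}]
Let $\psi=\varphi-P\varphi$, so that $P\psi=0$ and $\E_1(\psi)=\E_1(\varphi)$. Lemma \ref{CloseLm} with $k=(8(q-1))^{N/2}\geq8$ gives
\[
(q-1)\|\psi\|_q^2\leq\tfrac12\E(\psi)+8k^2\E_1(\varphi)\,.
\]
Combining this with Lemma \ref{Cvx} and with (\ref{Pyth}) for $G=0$, we obtain
\[
\D(\varphi)\geq\D(P\varphi)+\E(\psi)-(q-1)\|\psi\|_q^2\geq\D(P\varphi)+\tfrac12\E(\psi)-8k^2\E_1(\varphi)\,.
\]
By Lemma \ref{OpenLm}, $\E_1(\varphi)\leq\frac{4N}3\D(\varphi)$. The theorem follows, because $1+\frac{32}3Nk^2\leq11Nk^2=K$.
\end{proof}

\section{The Radial Case}

In this section, $n=0$ and $m=N$, and $s$, $h$, $Z$, and $J$ are defined with this value of $m$. We prove the following theorem.

\begin{thm}\label{Rad}
Every $\varphi\in\dot H^1_{N,0}$ satisfies $d_{N,0}(\varphi)^2\leq2N^3\D(\varphi)$.
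\end{thm}

\begin{proof}
\textit{\underline{Step 1:} Pass to the stereographic angle.} Let $\varphi\in L^q\cap H^1_{\mathrm{loc}}(\R_+)$, and write $\varphi=fF/\|F\|_q$. We regard $f$ also as a function of $s$, through $\rho=\tan(\theta/2)$ and (\ref{sDef}). We claim that
\begin{equation}\label{Stereo}
\|\varphi\|_q^q=\int_0^1|f|^q\dd s\,,\qquad
\E(\varphi)=\int_0^1|f|^2\dd s+b\,J(f)\,,\qquad b:=\frac4{N(N-2)}\,,
\end{equation}
where the two sides of the second identity may be infinite. The equation $-(\rho^{N-1}F_\rho)_\rho=N(N-2)\rho^{N-1}F^{q-1}$ gives
\[
\rho^{N-1}|(fF)_\rho|^2=\rho^{N-1}\bigl(N(N-2)F^q|f|^2+F^2|f_\rho|^2\bigr)+\bigl(\rho^{N-1}FF_\rho|f|^2\bigr)_\rho\,.
\]
Since $|F_\rho|\leq(N-2)F/\rho$, the quantity $\rho^{N-1}FF_\rho|f|^2$ is bounded in modulus by a constant times $(\rho^N|\varphi|^q)^{2/q}$. This tends to zero along some sequence $\rho\to0$ and along some sequence $\rho\to\infty$, because $\int_0^\infty\rho^N|\varphi|^q\,\frac{\mathrm{d}\rho}{\rho}<\infty$. So the last term contributes nothing when we integrate. Furthermore,
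\[
F^q\rho^{N-1}\dd\rho=2^{-N}\sin^{N-1}\theta\dd\theta\,,\qquad F^2|f_\rho|^2=4F^q|f_\theta|^2\,.
\]
Thus $F^q\dd\Lambda_{N,0}=\|F\|_q^q\dd s$. This proves the first identity in (\ref{Stereo}), and it proves the second up to a constant factor independent of $f$. The factor equals one, since $f=1$ gives $\E(\varphi)=\|\varphi\|_q^2=1$.

\textit{\underline{Step 2:} Open the two halves.} Let $\varphi\in\dot H^1_{N,0}$. After a dilation, $|\varphi|^q$ has the same integral over $\{\rho<1\}$ as over $\{\rho>1\}$. As $\rho=1$ corresponds to $s=\frac12$, the functions $f_-$, $f_+$, and $f$ then have the same norm in $L^q(0,1)$. Also, $\int|f_-|^2+\int|f_+|^2=2\int|f|^2$. By (\ref{Stereo}) and (\ref{Open}), $f_-$ and $f_+$ correspond to elements of $\dot H^1_{N,0}$. Averaging (\ref{SobIneq}) over these two elements gives
\[
\|\varphi\|_q^2\leq\int_0^1|f|^2\dd s+\Bigl(1-\frac3{4N}\Bigr)b\,J(f)\,,\qquad\text{that is,}\qquad b\,J(f)\leq\frac{4N}3\D(\varphi)\,.
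\]
The constant function $Pf$ corresponds to an element of $M_{N,0}$, and $Z\leq2$ because $N>2$. So, by (\ref{Stereo}) and (\ref{Poin}),
\[
d_{N,0}(\varphi)^2\leq\int_0^1|f-Pf|^2\dd s+b\,J(f)\leq(4+b)J(f)=(N-1)^2\,b\,J(f)\leq2N^3\D(\varphi)\,.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{Main}}

\textit{\underline{Step 1:} The exponent is sharp.} Let $\varphi\in\dot H^1_{m,n}$ and $G\in M_{m,n}$. Using (\ref{SobIneq}), the parallelogram law for $\E$, and the convexity of $\|\cdot\|_q^2$, we get
\[
\D(\varphi)\leq\D(\varphi)+\D(2G-\varphi)\leq2\D(G)+2\E(\varphi-G)=2\E(\varphi-G)\,.
\]
Therefore
\begin{equation}\label{Upper}
\D(\varphi)\leq2\,d_{m,n}(\varphi)^2\,.
\end{equation}
Choose a nonzero $\psi\in\dot H^1_{m,n}$ that is odd in $x_n$. It is balanced and $P\psi=0$, so Theorem \ref{Desc} gives $\D(\psi)>0$. Then $d_{m,n}(\psi)>0$ by (\ref{Upper}). Since $F$ is even in $x_n$, none of the functions $\varphi_t:=(1-t)F+t\psi$, $0\leq t\leq1$, is zero. Hence
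\[
r(t):=\frac{\delta(\varphi_t,M_{m,n})}{\|\nabla\varphi_t\|_2}
\]
is continuous, with $r(0)=0<r(1)$, and it takes arbitrarily small positive values. If the modified inequality held with some $\alpha>0$ and $\beta<2$, then (\ref{Upper}) would give $\alpha\,r(t)^\beta\leq2C_{m,n}^2r(t)^2$ whenever $r(t)>0$. This is false when $r(t)$ is small.

\medskip
\textit{\underline{Step 2:} Induction on $n$.} Fix $N>2$. We show, for every integer $n$ with $0\leq n\leq N-1$ and for $m=N-n$, that
\[
d_{m,n}(\varphi)^2\leq2N^3K^n\,\D(\varphi)\qquad\text{for all }\varphi\in\dot H^1_{m,n}\,.
\]
The case $n=0$ is Theorem \ref{Rad}. Let $n\geq1$, and assume the estimate for $(m+1,n-1)$. The integral of $|\varphi|^q$ over $\{x_n<c\}$ is continuous in $c$, so after a translation in $x_n$ we may assume that $\varphi$ is balanced. Then
\begin{align*}
d_{m,n}(\varphi)^2&\leq d_{m+1,n-1}(P\varphi)^2+\E(\varphi-P\varphi)&&\text{by (\ref{Nest}) and (\ref{Pyth})}\\
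&\leq2N^3K^{n-1}\bigl(\D(P\varphi)+\tfrac12\E(\varphi-P\varphi)\bigr)&&\text{by the induction hypothesis}\\
&\leq2N^3K^n\,\D(\varphi)&&\text{by Theorem \ref{Desc}.}
\end{align*}
This is (\ref{BE}), and the proof of Theorem \ref{Main} is complete. \qed

\begin{thebibliography}{99}

\bibitem{Au} T. Aubin, \textit{Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev et un th\'eor\`eme de Fredholm non lin\'eaire pour la transformation conforme de la courbure scalaire}, J. Funct. Anal. 32 (1979), 148--174.

\bibitem{BGL} D. Bakry, I. Gentil, and M. Ledoux, \textit{Analysis and Geometry of Markov Diffusion Operators}, Grundlehren Math. Wiss. 348, Springer, 2014.

\bibitem{BCL} K. Ball, E. A. Carlen, and E. H. Lieb, \textit{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. 115 (1994), 463--482.

\bibitem{BE} G. Bianchi and H. Egnell, \textit{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

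\bibitem{BL} H. Brezis and E. H. Lieb, \textit{Sobolev inequalities with remainder terms}, J. Funct. Anal. 62 (1985), 73--86.

\bibitem{CFMP} A. Cianchi, N. Fusco, F. Maggi, and A. Pratelli, \textit{The sharp Sobolev inequality in quantitative form}, J. Eur. Math. Soc. 11 (2009), 1105--1139.

\bibitem{dOS} J. M. do \'O and L. M. P. Silva, \textit{Quantitative stability for Sobolev inequalities with monomial weights}, arXiv:2612.23370.

\bibitem{DEFFL} J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank, and M. Loss, \textit{Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence}, arXiv:2209.08651.

\bibitem{Lo} O. Lopes, \textit{Radial symmetry of minimizers for some translation and rotation invariant functionals}, J. Differential Equations 124 (1996), 378--388.

\bibitem{Ma} M. Mari\c{s}, \textit{On the symmetry of minimizers}, Arch. Ration. Mech. Anal. 192 (2009), 311--330.

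\bibitem{Ng} V. H. Nguyen, \textit{Sharp weighted Sobolev and Gagliardo-Nirenberg inequalities on half-spaces via mass transport and consequences}, Proc. Lond. Math. Soc. 111 (2015), 127--148; arXiv:1307.1363.

\bibitem{Ng2} V. H. Nguyen, \textit{The sharp Gagliardo-Nirenberg-Sobolev inequality in quantitative form}, arXiv:1702.01039.

\bibitem{RX} \'E. Ricard and Q. Xu, \textit{A noncommutative martingale convexity inequality}, Ann. Probab. 44 (2016), 867--882.

\bibitem{Se} F. Seuffert, \textit{An extension of the Bianchi-Egnell stability estimate to Bakry, Gentil, and Ledoux's generalization of the Sobolev inequality to continuous dimensions}, J. Funct. Anal. 273 (2017), 3094--3149, with a corrigendum (2021); arXiv:1512.06121.

\bibitem{Se2} F. Seuffert, \textit{A stability result for a family of sharp Gagliardo-Nirenberg inequalities}, arXiv:1610.06869.

\bibitem{ZZ} Y. Zhou and W. Zou, \textit{Gradient stability for the Sobolev inequality with optimal dimensional dependence}, arXiv:2611.16946.

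\end{thebibliography}

\end{document}
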